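\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcounter{clm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[clm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\FU}{Fr\'echet--Urysohn}
\newcommand{\kFU}{$\varkappa$-Fr\'echet--Urysohn}

\title[Dense subspaces of $\varkappa$-Fr\'echet--Urysohn groups]{Tightness and dense subspaces of $\varkappa$-Fr\'echet--Urysohn groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

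\begin{abstract}
Leiderman, Reznichenko and Sipacheva asked whether every \kFU{} topological group has a dense \FU{} subspace. We answer this question negatively in ZFC. Let $\tau$ and $\lambda$ be infinite cardinals with $\lambda=\lambda^\tau$, and let $K$ be a compact group of weight $\lambda$. If $K$ is abelian or $\lambda$ is regular, then $K$ has a dense $\tau$-bounded \kFU{} subgroup all of whose dense subspaces have tightness greater than $\tau$. We also construct a separable counterexample and a counterexample of the form $C_p(T)$. One step of the proof shows that every non-metrizable compact group has a proper dense $\omega$-bounded subgroup, which removes a cardinal arithmetic assumption from a theorem of Itzkowitz and Shakhmatov.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper deals with the following problem: \emph{if a topological group has many convergent sequences, must it have a dense subspace whose topology is determined by sequences?} We first recall the relevant notions and some known facts. All spaces and groups are Hausdorff, and $\cont=2^{\aleph_0}$.

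A space is \emph{\FU} if every point in the closure of a set $A$ is the limit of a sequence in $A$. It is \emph{\kFU} if this holds for all \emph{open} sets $A$. The second notion is due to Arhangel'skii (see \cite{LL}); the letter $\varkappa$ is part of its name and does not denote a cardinal. The \emph{tightness} $t(Z)$ of a space $Z$ is the least infinite cardinal $\tau$ such that every point in the closure of a set $A\subseteq Z$ lies in the closure of a subset of $A$ of cardinality at most $\tau$. \FU{} spaces are sequential, and sequential spaces have countable tightness. Finally, a space is \emph{$\tau$-bounded} if all its subsets of cardinality at most $\tau$ have compact closure.

A product of uncountably many non-trivial metrizable groups is \kFU{} without being \FU. It does contain a dense \FU{} subgroup, namely its $\Sigma$-product. Conversely, every group with a dense \FU{} subspace is \kFU, because the subspace can be translated to contain any given point. It is natural to ask whether this is the only way in which the property arises.

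\begin{question}[{Leiderman, Reznichenko and Sipacheva, \cite[Question 1]{LRS}}]\label{q:main}
Does every \kFU{} topological group contain a dense \FU{} subspace?
\end{question}

Our main result gives a negative answer in ZFC. There is no bound at all on the least tightness of a dense subspace, and counterexamples are found densely inside large classes of compact groups. A subspace is \emph{somewhere dense} if its closure has non-empty interior.

\begin{theorem}\label{thm:main}
Let $\tau$ and $\lambda$ be infinite cardinals with $\lambda=\lambda^\tau$, and let $K$ be a compact group of weight $\lambda$. Assume that $K$ is abelian or that $\lambda$ is regular. Then $K$ has a dense subgroup $G$ with the following properties.
\begin{enumerate}
\item $G$ is $\tau$-bounded and \kFU.
\item Every somewhere dense subspace of $G$ has tightness greater than $\tau$.
\end{enumerate}
\end{theorem}

The equation $\lambda=\lambda^\tau$ always holds for $\lambda=2^\tau$ and for the regular cardinal $\lambda=(2^\tau)^+$. Writing $\ZZ_2$ for the group of order two and $\TT$ for the circle group, we obtain the following special case.

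\begin{corollary}\label{cor:main}
Each of the groups $\ZZ_2^{\cont}$ and $\TT^{\cont}$ has a dense, countably compact, \kFU{} subgroup with no dense subspace of countable tightness. \qed
\end{corollary}

The authors of \cite{LRS} also pose their question separately for compact groups. Our examples are not compact, and we do not address that case.

A separable group always has a dense subspace of countable tightness. Nevertheless, Question \ref{q:main} has a negative answer for separable groups as well.

\begin{theorem}\label{thm:separable}
There is a separable, pseudocompact, \kFU{} abelian group with no dense sequential subspace.
\end{theorem}

The \kFU{} property has been studied extensively for the spaces $C_p(T)$ of continuous real-valued functions with the topology of pointwise convergence; see Sakai's characterization in \cite{Sakai}. We find counterexamples in this class too, and in them the tightness is large at every point.

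\begin{theorem}\label{thm:Cp}
For every infinite cardinal $\tau$, there is a zero-dimensional space $T$ of cardinality $2^{\tau^+}$ with the following properties.
\begin{enumerate}
\item $C_p(T)$ is \kFU.
\item If $D$ is dense in $C_p(T)$ and $f\in D$, then $f$ lies in the closure of some $S\subseteq D$, but not in the closure of any subset of $S$ of cardinality at most $\tau$.
\end{enumerate}
\end{theorem}

One step in the proof of Theorem \ref{thm:main} bears on an older problem. Itzkowitz and Shakhmatov showed that a non-metrizable compact group has a proper dense $\omega$-bounded subgroup if it is abelian or connected \cite{IS1}. For arbitrary non-metrizable compact groups, they obtained a proper dense countably compact subgroup from the assumption $2^{\aleph_0}<2^{\aleph_1}$ \cite{IS2}. Garc\'ia-Ferreira and Tomita later asked for a proper dense subgroup with the weaker property of selective pseudocompactness; see the discussions in \cite{DS} and \cite{TT}. The next result provides all of these subgroups in ZFC.

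\begin{theorem}\label{thm:proper}
Every non-metrizable compact group has a proper dense $\omega$-bounded subgroup.
\end{theorem}

The proof of Theorem \ref{thm:main} has three steps. In Section \ref{sec:count}, we reduce it to the construction of a chain of compact subgroups that carries too many coherent families of continuous maps. In Section \ref{sec:powers}, we show that a large compact group maps onto a large fibre power of a Lie group. In Section \ref{sec:trees}, we index this power by a tree with $\lambda$ nodes and more than $\lambda$ branches. The levels of the tree give the chain, and its branches give the coherent families. Function spaces are treated in Section \ref{sec:Cp}.

Several ingredients come from earlier work. Testing tightness with maps that are continuous on small sets is the idea behind Arhangel'skii's functional tightness \cite[Section II.4]{Arh}. Small inverse systems over countably directed sets with large limits, including those given by trees, were used by L\"ucke and Shelah \cite{LS} to obtain small structures with many automorphisms. The splitting argument in Section \ref{sec:trees} is a variant of the proof of the \v{C}ech--Posp\'i\v{s}il theorem.

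\section{Detecting large tightness by counting maps}\label{sec:count}

In this section, we show that part (1) of Theorem \ref{thm:main} is automatic for unions of long chains of compact subgroups, and we give a criterion for part (2).

We use the following standard facts about a compact group $K$ (see \cite{AT}).
\begin{itemize}
\item $K$ embeds into a product of unitary groups $\UU(n)$.
\item Every continuous homomorphism of $K$ onto a compact group is open.
\item Every family of pairwise disjoint open subsets of $K$ is countable.
\item $K$ is a continuous image of a Cantor cube $\{0,1\}^I$. This is the Ivanovskii--Kuz'minov theorem.
\end{itemize}

The first proposition is well known. We include its short proof.

\begin{proposition}\label{prop:compact}
Every compact group is \kFU.
\end{proposition}

\begin{proof}
Let $f:\{0,1\}^I\to K$ be a continuous surjection, let $U\subseteq K$ be open and let $k\in\overline U$. Since $f$ is closed, $k=f(z)$ for some $z$ in the closure of $V=f^{-1}[U]$. Recursively choose finite sets $\emptyset=F_0\subseteq F_1\subseteq\dots\subseteq I$ and points $z_n\in V$ that agree with $z$ outside $F_{n+1}\setminus F_n$. Then $z_n\to z$, and hence $f(z_n)\to k$.
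\end{proof}

\begin{proposition}\label{prop:bounded}
Every dense $\omega$-bounded subgroup $G$ of a compact group $K$ is \kFU.
\end{proposition}

\begin{proof}
By homogeneity, it suffices to consider an open set $U\subseteq K$ with $1\in\overline U$ and to find a sequence in $U\cap G$ that converges to $1$.

Proposition \ref{prop:compact} gives points $k_n\in U$ with $k_n\to1$. Each $k_n$ has a neighbourhood inside $U$ that is the preimage of an open set under a continuous homomorphism into a unitary group. Combining these countably many homomorphisms, we get a continuous homomorphism $p$ of $K$ onto a compact metrizable group $M$ and an open set $V\subseteq M$ with $1\in\overline V$ and $p^{-1}[V]\subseteq U$.

Choose a countable subgroup of $G$ whose image is dense in $M$, and let $H$ be its closure in $G$. Then $H$ is compact and $p[H]=M$, so $p\res H$ is open. It follows that $1$ lies in the closure of the open subset $H\cap p^{-1}[V]$ of $H$. Now apply Proposition \ref{prop:compact} to $H$.
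\end{proof}

\begin{definition}
Let $K$ be a compact group and let $\theta$ be a regular uncountable cardinal. A \emph{$\theta$-chain} in $K$ is a non-decreasing sequence $\langle K_\alpha\mid\alpha<\theta\rangle$ of closed subgroups whose union $G$ is dense in $K$. Given a space $E$, an \emph{$E$-valued thread} of the chain is a map $e:G\to E$ such that $e\res K_\alpha$ is continuous for every $\alpha<\theta$.
\end{definition}

Thus the threads form the inverse limit of the sets $C(K_\alpha,E)$ under restriction. They need not be continuous on $G$.

\begin{theorem}\label{thm:criterion}
Let $\tau$ be an infinite cardinal and let $\theta>\tau$ be regular. Let $G$ be the union of a $\theta$-chain $\langle K_\alpha\mid\alpha<\theta\rangle$ in a compact group $K$ of infinite weight $\lambda$, and let $E$ be a compact metrizable space.
\begin{enumerate}
\item $G$ is $\tau$-bounded and \kFU.
\item If $D$ is a somewhere dense subspace of $G$ with $t(D)\leq\tau$, then there is a non-empty open set $U\subseteq K$ such that $D\cap U$ is dense in $U$ and the $E$-valued threads have at most $\lambda^{\aleph_0}$ distinct restrictions to $D\cap U$.
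\end{enumerate}
\end{theorem}

\begin{proof}
Every subset of $G$ of cardinality at most $\tau$ lies in some $K_\alpha$. Together with Proposition \ref{prop:bounded}, this proves (1).

For (2), let $U$ be the interior of the closure of $D$ in $K$. It is non-empty because $G$ is dense in $K$. The space $D'=D\cap U$ is dense in $U$ and satisfies $t(D')\leq\tau$.

\setcounter{clm}{0}
\begin{claim}
Every thread $e$ is continuous on $D'$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $d\in D'$ lie in the closure of $A\subseteq D'$. Choose $B\subseteq A$ with $|B|\leq\tau$ and $d\in\overline B$, and choose $\alpha<\theta$ with $B\cup\{d\}\subseteq K_\alpha$. The continuity of $e\res K_\alpha$ gives $e(d)\in\overline{e[B]}\subseteq\overline{e[A]}$.
\end{proof}

\begin{claim}
There are at most $\lambda^{\aleph_0}$ continuous maps from $D'$ to $E$.
\end{claim}

\begin{proof}[Proof of the Claim]
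The space $D'$ has a base of cardinality at most $\lambda$. Since it is dense in $U$, its families of pairwise disjoint open sets are countable. Hence the closure of any open subset of $D'$ is the closure of a countable union of basic sets, and there are at most $\lambda^{\aleph_0}$ such closures.

Let $\{B_n\mid n<\omega\}$ be a base of $E$. A continuous map $f:D'\to E$ is determined by the sequence of closures of the sets $f^{-1}[B_n]$. Indeed, if $g$ is continuous and $f(d)\neq g(d)$, then there is an $n$ with $f(d)\in B_n$ and $g(d)\notin\overline{B_n}$. Then $d$ lies in $f^{-1}[B_n]$ but not in the closure of $g^{-1}[B_n]$.
\end{proof}

The two claims together prove (2).
\end{proof}

\section{Representing fibre powers as quotients}\label{sec:powers}

This section provides a large family of independent coordinates on a given compact group. An ordinary power need not occur as a quotient, so we allow the coordinates to agree modulo a normal subgroup.

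\begin{definition}
Let $E$ be a compact Lie group, possibly finite or disconnected. Let $L$ be a non-trivial closed normal subgroup of $E$, and let $I$ be a non-empty set. We call the compact group
\[
P(E,L,I)=\{g\in E^I\mid g(i)L=g(j)L\text{ for all }i,j\in I\}
\]
a \emph{fibre power of length $|I|$}.
\end{definition}

Groups of this form are familiar in finite group theory as crown-based powers (see \cite{DVL}). Note that $P(E,E,I)=E^I$.

We need two facts about a compact Lie group. Its closed subgroups satisfy the descending chain condition, as one sees by comparing dimensions and numbers of components. Moreover, they fall into countably many conjugacy classes \cite[Section 1.7]{Palais}.

\begin{theorem}\label{thm:quotient}
Let $\mu$ be a regular uncountable cardinal. Every compact group $K$ of weight at least $\mu$ admits a continuous homomorphism onto a fibre power of length $\mu$.
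\end{theorem}

\begin{proof}
By recursion on $i<\mu$, choose continuous homomorphisms $\varphi_i:K\to\UU(n_i)$ such that $\varphi_i$ is non-trivial on
\[
N_i=\bigcap_{j<i}\ker\varphi_j,
\]
where $N_0=K$. This is possible because $K/N_i$ has weight less than $\mu$, so that $N_i$ is non-trivial. For finite $J\subseteq\mu$, put $N(J)=\bigcap_{j\in J}\ker\varphi_j$.

\setcounter{clm}{0}
\begin{claim}
There are $n<\omega$, a finite set $J\subseteq\mu$ and a set $S\subseteq\mu$ of cardinality $\mu$ such that $n_i=n$, $J\subseteq i$ and $\varphi_i[N_i]=\varphi_i[N(J)]$ for all $i\in S$.
\end{claim}

\begin{proof}[Proof of the Claim]
By compactness, $\varphi_i[N_i]$ is the intersection of the downward directed family of groups $\varphi_i[N(J)]$, where $J$ ranges over the finite subsets of $i$. The descending chain condition gives a finite $J_i\subseteq i$ with $\varphi_i[N_i]=\varphi_i[N(J_i)]$. By Fodor's lemma, there is a $\beta<\mu$ with $J_i\subseteq\beta$ for stationarily many limit ordinals $i$. For these $i$, the pair $(n_i,J_i)$ takes fewer than $\mu$ values, so one value is taken $\mu$ times.
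\end{proof}

Put $N=N(J)$, and let $q$ be the quotient map from $K$ onto the compact Lie group $Q=K/N$. For $i\in S$, define
\[
\psi_i:K\to\UU(n)\times Q,\qquad \psi_i(k)=(\varphi_i(k),q(k)).
\]

\begin{claim}
After shrinking $S$ to a subset of cardinality $\mu$ and conjugating each $\varphi_i$ by an element of $\UU(n)$, we may assume that all $\psi_i$ with $i\in S$ have the same image $E$.
\end{claim}

\begin{proof}[Proof of the Claim]
There are only countably many conjugacy classes of closed subgroups of $\UU(n)\times Q$. So we may assume that each $\psi_i[K]$ is conjugated onto a fixed group $E$ by some $(u_i,z_i)$. Since $q$ is surjective, $\psi_i[K]$ contains an element of the form $(v_i,z_i)$. Then $(u_i,z_i)(v_i,z_i)^{-1}=(u_iv_i^{-1},1)$ also conjugates $\psi_i[K]$ onto $E$. Conjugating $\varphi_i$ affects neither its kernel nor the previous claim.
\end{proof}

Let $L=E\cap(\UU(n)\times\{1\})$. This is a closed normal subgroup of $E$, and two elements of $E$ are congruent modulo $L$ exactly when their second coordinates agree. For $i\in S$, we have $N_i\subseteq N$ and
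\[
L=\psi_i[N]=\psi_i[N_i]\neq\{1\}.
\]
Hence $\pi=(\psi_i)_{i\in S}$ is a continuous homomorphism from $K$ to $P(E,L,S)$.

\begin{claim}
The homomorphism $\pi$ is surjective.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $i_1<\dots<i_m$ be elements of $S$. The subgroup $N_{i_r}$ of $N$ is mapped onto $L$ by $\psi_{i_r}$, and it lies in the kernel of $\psi_{i_s}$ for all $s<r$. Multiplying successively by elements of $N_{i_1},\dots,N_{i_m}$, we can therefore realize any prescribed values from $L$ in these coordinates. So the compact group $\pi[N]$ is dense in $L^S$, and it equals $L^S$.

Now let $g\in P(E,L,S)$. Choose $k\in K$ such that $q(k)$ is the common second coordinate of the values of $g$. Then $g\cdot\pi(k)^{-1}\in L^S=\pi[N]$.
\end{proof}

This proves the theorem.
\end{proof}

For abelian groups, the regularity assumption can be weakened by a standard duality argument.

\begin{proposition}\label{prop:abelian}
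If $K$ is a compact abelian group of weight $\lambda$ and $\cf(\lambda)>\omega$, then $K$ admits a continuous homomorphism onto a fibre power of length $\lambda$.
\end{proposition}

\begin{proof}
The discrete dual group $A$ of $K$ has cardinality $\lambda$. As $\lambda$ is uncountable, it is the sum of the torsion-free rank and the $p$-ranks of $A$. Since $\cf(\lambda)>\omega$, one of these ranks equals $\lambda$. Thus $A$ contains the direct sum of $\lambda$ copies of a non-trivial cyclic group $C$. By duality, $K$ maps onto $E^\lambda$, where $E$ is the dual group of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Let $K$ be a non-metrizable compact group. Theorem \ref{thm:quotient} gives a continuous homomorphism $\pi$ of $K$ onto some $P=P(E,L,\omega_1)$. For $\alpha<\omega_1$, let $P_\alpha$ be the closed subgroup of all $g\in P$ that are constant on $[\alpha,\omega_1)$. The union of these groups is dense in $P$, and it is a proper subgroup because $L$ is non-trivial. Since $\pi$ is an open surjection, the groups $\pi^{-1}[P_\alpha]$ form an $\omega_1$-chain in $K$. Its union is proper, dense and $\omega$-bounded.
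\end{proof}

\section{Chains of subgroups from trees}\label{sec:trees}

We now construct chains to which Theorem \ref{thm:criterion} applies, and we finish the proofs of Theorems \ref{thm:main} and \ref{thm:separable}.

Throughout this section, $\tau$ and $\lambda$ are infinite cardinals with $\lambda=\lambda^\tau$, and $\theta$ is the least cardinal with $\lambda^\theta>\lambda$.

\begin{proposition}\label{prop:cardinals}
The cardinal $\theta$ is regular, $\tau<\theta\leq\lambda$ and $\lambda^{<\theta}=\lambda$. Moreover, there are cardinals $\mu_\xi\geq2$ for $\xi<\theta$ such that $\prod_{\xi<\theta}\mu_\xi>\lambda$ and, for every $\xi$, either $\mu_\xi=2$ or $\mu_\xi^\theta<\lambda$.
\end{proposition}

\begin{proof}
The statements $\tau<\theta\leq\lambda$ and $\lambda^{<\theta}=\lambda$ are immediate. If $\theta$ were singular, then $\lambda^\theta\leq(\lambda^{<\theta})^{\cf(\theta)}=\lambda$. So $\theta$ is regular.

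If $2^\theta>\lambda$, put $\mu_\xi=2$ for all $\xi$. Otherwise, let $\nu$ be the least cardinal with $\nu^\theta>\lambda$, so that $2^\theta<\nu\leq\lambda$. Every $\mu<\nu$ satisfies $\mu^\theta<\nu$, since otherwise $\nu^\theta\leq\mu^\theta\leq\lambda$. If $\cf(\nu)>\theta$, this would give $\nu^\theta=\nu\leq\lambda$. Hence $\cf(\nu)\leq\theta$, and there are cardinals $2\leq\nu_i<\nu$ for $i<\theta$ with supremum $\nu$. Let $\langle\mu_\xi\mid\xi<\theta\rangle$ list each $\nu_i$ exactly $\theta$ times. Then
\[
\prod_{\xi<\theta}\mu_\xi=\Big(\prod_{i<\theta}\nu_i\Big)^\theta\geq\nu^\theta>\lambda. \qedhere
\]
\end{proof}

Let $Y={}^\theta\lambda$ be the set of branches of the tree ${}^{<\theta}\lambda$. Let $X$ be the set of all $x\in Y$ that are eventually $0$, so that $|X|=\lambda$. For $y\in Y$ and $\alpha<\theta$, let $y^\alpha\in X$ agree with $y$ below $\alpha$ and take the value $0$ from $\alpha$ on.

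Fix a compact group $K$ of weight $\lambda$ and a continuous surjective homomorphism
\[
\pi:K\to P=P(E,L,X).
\]
For $\alpha<\theta$, define
\[
P_\alpha=\{g\in P\mid g(x)=g(x^\alpha)\text{ for all }x\in X\},\qquad K_\alpha=\pi^{-1}[P_\alpha],
\]
and put $G=\bigcup_{\alpha<\theta}K_\alpha$.

\begin{proposition}\label{prop:chain}
The sequence $\langle K_\alpha\mid\alpha<\theta\rangle$ is a $\theta$-chain in $K$. For every $y\in Y$, the formula
\begin{equation}\label{eq:thread}
e_y(k)=\pi(k)(y^\alpha)\qquad\text{for }k\in K_\alpha
\end{equation}
defines an $E$-valued thread. If $x\in X$, then $e_x(k)=\pi(k)(x)$ for all $k\in G$.
\end{proposition}

\begin{proof}
Each $P_\alpha$ is a closed subgroup of $P$. For $\alpha\leq\beta$ and $y\in Y$, we have $(y^\beta)^\alpha=y^\alpha$. This shows that $P_\alpha\subseteq P_\beta$ and that \eqref{eq:thread} does not depend on $\alpha$. The map $e_y$ is clearly continuous on each $K_\alpha$. The last statement holds because $x^\alpha=x$ for all large $\alpha$.

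It remains to check density. Let $g\in P$ and let $F\subseteq X$ be finite. Choose $\alpha$ with $x^\alpha=x$ for all $x\in F$. Then the function $x\mapsto g(x^\alpha)$ belongs to $P_\alpha$ and agrees with $g$ on $F$. So $\bigcup_{\alpha<\theta}P_\alpha$ is dense in $P$. As $\pi$ is open, $G$ is dense in $K$.
\end{proof}

A dense set has to distinguish the $\lambda$ coordinates of $P$. The next lemma shows that a dense set inside $G$ cannot do so without distinguishing more than $\lambda$ threads.

\begin{lemma}\label{lem:many}
Let $U\subseteq K$ be non-empty and open, and let $D\subseteq G\cap U$ be dense in $U$. Then the set $\{e_y\res D\mid y\in Y\}$ has cardinality greater than $\lambda$.
\end{lemma}

\begin{proof}
The open set $\pi[U]$ contains a non-empty set of the form
\[
V=\{g\in P\mid g\res F\in O\},
\]
where $F\subseteq X$ is finite and $O\subseteq E^F$ is open.

\setcounter{clm}{0}
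\begin{claim}\label{claim:points}
If $x,x'\in X\setminus F$ are distinct, then $e_x\res D\neq e_{x'}\res D$.
\end{claim}

\begin{proof}[Proof of the Claim]
Take any $g\in V$. Multiplying $g(x)$ by an element of $L$ keeps $g$ in $V$, so we can arrange that $g(x)\neq g(x')$. Hence the open set $\{k\in U\mid\pi(k)(x)\neq\pi(k)(x')\}$ is non-empty, and it meets $D$.
\end{proof}

Call $t,t'\in{}^{<\theta}\lambda$ \emph{separated} if $e_y\res D\neq e_{y'}\res D$ for all $y,y'\in Y$ with $t\subseteq y$ and $t'\subseteq y'$.

\begin{claim}\label{claim:split}
Let $t\in{}^{<\theta}\lambda$, and let $\mu$ be a cardinal such that $\mu=2$ or $\mu^\theta<\lambda$. Then $t$ has $\mu$ pairwise separated extensions in ${}^{<\theta}\lambda$.
\end{claim}

\begin{proof}[Proof of the Claim]
The set $X_t=\{x\in X\setminus F\mid t\subseteq x\}$ has cardinality $\lambda$. For each $\alpha<\theta$ that is at least the length of $t$, put
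\[
R_\alpha=\{e_x\res(D\cap K_\alpha)\mid x\in X_t\}.
\]
Since $D$ is the union of the sets $D\cap K_\alpha$, Claim \ref{claim:points} shows that $X_t$ injects into $\prod_\alpha R_\alpha$. Suppose that $|R_\alpha|<\mu$ for all $\alpha$. If $\mu=2$, this product is a singleton. Otherwise, it has cardinality at most $\mu^\theta<\lambda$. Both conclusions are impossible.

So there are an $\alpha$ and points $x_i\in X_t$ for $i<\mu$ such that the maps $e_{x_i}\res(D\cap K_\alpha)$ are pairwise distinct. By \eqref{eq:thread}, the map $e_y\res K_\alpha$ depends only on $y\res\alpha$. Therefore the sequences $x_i\res\alpha$ are pairwise separated extensions of $t$.
\end{proof}

Let $\langle\mu_\xi\mid\xi<\theta\rangle$ be given by Proposition \ref{prop:cardinals}. By recursion on $\xi<\theta$, we assign a sequence $t_s\in{}^{<\theta}\lambda$ to every $s\in\prod_{\eta<\xi}\mu_\eta$. Put $t_\emptyset=\emptyset$. If $s$ has length $\xi$, use Claim \ref{claim:split} to choose pairwise separated extensions $t_{s^\frown i}$ of $t_s$ for $i<\mu_\xi$. At limit stages, take unions. These have length less than $\theta$, because $\theta$ is regular.

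For $s\in\prod_{\xi<\theta}\mu_\xi$, choose $y_s\in Y$ extending all $t_{s\res\xi}$. If $s$ and $s'$ first differ at $\xi$, then $t_{s\res(\xi+1)}$ and $t_{s'\res(\xi+1)}$ are separated, and so $e_{y_s}\res D\neq e_{y_{s'}}\res D$. This gives $\prod_{\xi<\theta}\mu_\xi>\lambda$ distinct restrictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By K\"onig's theorem, $\cf(\lambda)>\tau$. Theorem \ref{thm:quotient} or Proposition \ref{prop:abelian} therefore gives a continuous homomorphism $\p i$ of $K$ onto a fibre power of length $\lambda$, and we may take $X$ as its index set. Let $G$ be the subgroup constructed above. Part (1) follows from Proposition \ref{prop:chain} and Theorem \ref{thm:criterion}(1).

Suppose that $D\subseteq G$ is somewhere dense and $t(D)\leq\tau$. Let $U$ be given by Theorem \ref{thm:criterion}(2). Then the threads have at most $\lambda^{\aleph_0}=\lambda$ restrictions to $D\cap U$. This contradicts Lemma \ref{lem:many}.
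\end{proof}

To obtain a separable example, we adjoin a countable dense subgroup that creates no convergent sequences across cosets.

\begin{proof}[Proof of Theorem \ref{thm:separable}]
Carry out the construction above with $\tau=\aleph_0$, $\lambda=\cont$, $K=P=\ZZ_2^X$ and $\pi$ the identity. The resulting group $G$ has the properties listed in Theorem \ref{thm:main}. Let $H$ be a countably infinite vector space over $\ZZ_2$. Its algebraic dual $H^*$ has cardinality $\cont$.

\setcounter{clm}{0}
\begin{claim}\label{claim:chars}
There is a linearly independent family $\langle\chi_x\mid x\in X\rangle$ in $H^*$ with the following property. For every $\alpha<\theta$ and every sequence $\langle h_n\mid n<\omega\rangle$ in $H\setminus\{0\}$, there are $x,x'\in X$ such that $x\res\alpha=x'\res\alpha$ and $\chi_x(h_n)\neq\chi_{x'}(h_n)$ for infinitely many $n$.
\end{claim}

\begin{proof}[Proof of the Claim]
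A sequence $\langle h_n\rangle$ in $H\setminus\{0\}$ has a constant or a linearly independent infinite subsequence. Hence the $\chi\in H^*$ that vanish at almost all $h_n$ form a proper subgroup of $H^*$. Its complement has cardinality $\cont$.

List all pairs $(\alpha,\langle h_n\rangle)$, and also all points of $X$, in order type $\cont$. We define at most three members of the family at each step, so the span of those already defined always has cardinality less than $\cont$. At step $i$, first give the $i$-th point of $X$ a value outside the current span, unless it has one already. Then let $(\alpha,\langle h_n\rangle)$ be the $i$-th pair. Choose distinct unused points $x,x'$ that are $0$ below $\alpha$; there are $\cont$ such points. Choose $\chi_x$ outside the current span. Next choose $\chi$ outside the enlarged span with $\chi(h_n)=1$ for infinitely many $n$, and put $\chi_{x'}=\chi_x+\chi$.
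\end{proof}

Define $\iota:H\to K$ by $\iota(h)(x)=\chi_x(h)$, and put $G'=G+\iota[H]$. By linear independence, $\iota[H]$ is dense in $K$, so $G'$ is separable. It is pseudocompact, because its dense subgroup $G$ is countably compact. It is \kFU, because an open set $U\subseteq G'$ with $0\in\overline U$ also satisfies $0\in\overline{U\cap G}$.

\begin{claim}
Every sequence in $G'$ that converges to a point of $G$ is eventually in $G$.
\end{claim}

\begin{proof}[Proof of the Claim]
Otherwise, after translating and passing to a subsequence, we have $g_n+\iota(h_n)\to0$ with $g_n\in G$ and $h_n\in H\setminus\{0\}$. Choose $\alpha<\theta$ such that $K_\alpha$ contains all $g_n$, and let $x,x'$ be given by Claim \ref{claim:chars}. Then $g_n(x)=g_n(x')$ for all $n$. So $g_n+\iota(h_n)$ takes different values at $x$ and $x'$ for infinitely many $n$, which contradicts its convergence to $0$.
\end{proof}

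Suppose that $D$ is a dense sequential subspace of $G'$. We may assume that $0\in D$. By the last claim, $D\cap G$ is sequentially open in $D$, and hence open in $D$. Thus $D\cap G$ is a somewhere dense subspace of $G$. It has countable tightness because $D$ does, and this contradicts the choice of $G$.
\end{proof}

\section{Function spaces over trees}\label{sec:Cp}

This section contains the proof of Theorem \ref{thm:Cp}. Here \emph{every} continuous function has to acquire a value at each branch, and we achieve this with a suitable topology on the tree.

Recall that a \emph{$P$-space} is a space in which countable intersections of open sets are open. Continuous real-valued functions on a $P$-space are locally constant. The following proposition is a special case of Sakai's criterion \cite{Sakai}, and we prove it directly.

\begin{proposition}\label{prop:P}
If $T$ is a zero-dimensional $P$-space, then $C_p(T)$ is \kFU.
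\end{proposition}

\begin{proof}
Let $U\subseteq C_p(T)$ be open and let $f\in\overline U$. Put $F_0=\emptyset$. Given a finite set $F_n\subseteq T$, choose $g_n\in U$ with $|g_n-f|<2^{-n}$ on $F_n$. Then choose a finite $F_{n+1}\supseteq F_n$ such that every continuous function that agrees with $g_n$ on $F_{n+1}$ lies in $U$.

The points $c$ of the countable set $\bigcup_nF_n$ have pairwise disjoint clopen neighbourhoods $W_c$ on which $f$ is constant. Let $f_n$ take the value $g_n(c)$ on $W_c$ for each $c\in F_{n+1}$, and let it agree with $f$ elsewhere. Then $f_n\in U$ and $f_n\to f$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Cp}]
Put $\lambda=2^{\tau^+}$, and let $\theta$ now be the least cardinal with $2^\theta>\lambda$. Then $\tau^+<\theta\leq\lambda$ and $2^{<\theta}=\lambda$. The cardinal $\theta$ is regular, since otherwise $2^\theta\leq\lambda^{\cf(\theta)}=\lambda$.

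Let $T={}^{<\theta}2$, so that $|T|=\lambda$. For $s\in T$ of successor length, put $N_s=\{z\in T\mid s\subseteq z\}$. As a base for the topology of $T$, take the intersections of at most $\tau$ sets of the form $N_s$ or $T\setminus N_s$. This is a refinement of the coarse wedge topology (see \cite{Nyikos}). The sets $N_s$ separate points and all basic sets are clopen, so $T$ is a zero-dimensional $P$-space. Part (1) follows from Proposition \ref{prop:P}.

\setcounter{clm}{0}
\begin{claim}\label{claim:nbhd}
Let $x\in T$ have length $\delta$ with $\cf(\delta)=\tau^+$, and let $W$ be a neighbourhood of $x$. Then there is a $\beta<\delta$ such that $W$ contains every $z\in T$ that extends $x\res\beta$ but does not extend $x$.
\end{claim}

\begin{proof}[Proof of the Claim]
Since $\cf(\delta)>\tau$, it suffices to treat $W=N_s$ and $W=T\setminus N_s$. If $W=N_s$, let $\beta$ be the length of $s$. If $W=T\setminus N_s$ and $s$ is incomparable with $x$, take $\beta$ just above their first difference. If $W=T\setminus N_s$ and $s$ extends $x$, take $\beta=0$.
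\end{proof}

\begin{claim}
For all $g\in C_p(T)$ and $b\in{}^\theta2$, the sequence $\langle g(b\res\gamma)\mid\gamma<\theta\rangle$ is eventually constant.
\end{claim}

\begin{proof}[Proof of the Claim]
The function $g$ is locally constant. So for each $\delta<\theta$ of cofinality $\tau^+$, Claim \ref{claim:nbhd} gives a $\beta_\delta<\delta$ such that the sequence is constant on $[\beta_\delta,\delta)$. By Fodor's lemma, $\beta_\delta$ takes the same value for unboundedly many $\delta$.
\end{proof}

We write $g(b)$ for this eventual value.

\begin{claim}\label{claim:acc}
If $Z\subseteq{}^\theta2$ and $|Z|>\lambda$, then there are infinitely many $x\in T$ with the following property: for every neighbourhood $W$ of $x$, there is a $b\in Z$ such that $b\res\gamma\in W$ for all sufficiently large $\gamma<\theta$.
\end{claim}

\begin{proof}[Proof of the Claim]
At most $\lambda$ members of $Z$ are the only extension in $Z$ of some node of $T$. Let $c\in Z$ not be among them. Let $\Delta$ be the set of ordinals at which some $b\in Z\setminus\{c\}$ first differs from $c$. Then $\Delta$ is unbounded in $\theta$, so it has infinitely many limit points $\delta<\theta$ of cofinality $\tau^+$.

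For such a $\delta$, put $x=c\res\delta$. Given a neighbourhood $W$ of $x$, take $\beta$ as in Claim \ref{claim:nbhd}. Any $b\in Z$ that first differs from $c$ in $[\beta,\delta)$ is as required.
\end{proof}

Now let $D$ be dense in $C_p(T)$ and let $f\in D$. For $b\in{}^\theta2$, put
\[
S_b=\{d\in D\mid|d(b)-f(b)|>1\}.
\]
If $A\subseteq S_b$ and $|A|\leq\tau$, then there is a $\gamma<\theta$ with $g(b\res\gamma)=g(b)$ for all $g\in A\cup\{f\}$. Evaluation at $b\res\gamma$ then shows that $f\notin\overline A$. It remains to find a $b$ with $f\in\overline{S_b}$.

Suppose that there is none. Then each $S_b$ is disjoint from a set of the form
\[
O(F,n)=\{g\in C_p(T)\mid|g(z)-f(z)|<2^{-n}\text{ for all }z\in F\},
\]
where $F\subseteq T$ is finite and $n<\omega$. There are only $\lambda$ such sets, and $2^\theta>\lambda$. So a single $O(F,n)$ is disjoint from $S_b$ for all $b$ in a set $Z$ of cardinality greater than $\lambda$.

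Choose $x\notin F$ as in Claim \ref{claim:acc}. By density, there is a $d\in D\cap O(F,n)$ with $|d(x)-f(x)|>1$. Both $d$ and $f$ are constant on some neighbourhood of $x$. Hence there is a $b\in Z$ with $d(b)=d(x)$ and $f(b)=f(x)$. Then $d\in S_b\cap O(F,n)$, a contradiction.
\end{proof}

\section{Some open questions}

Our arguments leave three natural cases undecided. The group in Theorem \ref{thm:separable} has uncountable tightness, so we have no counterexample of the smallest kind.

\begin{question}
Is there, in ZFC, a countable \kFU{} group with no dense \FU{} subspace?
\end{question}

Under the Continuum Hypothesis, the groups in Corollary \ref{cor:main} have weight $\aleph_1$.

\begin{question}
Is it consistent that every $\omega$-bounded group of weight $\aleph_1$ has a dense subspace of countable tightness?
\end{question}

The counting argument of Section \ref{sec:count} gives no information when $\lambda^{\aleph_0}=2^\lambda$.

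\begin{question}
Let $\lambda$ be an uncountable strong limit cardinal of countable cofinality. Does every dense $\omega$-bounded subgroup of $\ZZ_2^\lambda$ have a dense subspace of countable tightness?
\end{question}

\end{document}
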